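# Bayes factors are complete for anytime-valid inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang, Agrawal and Ramdas showed that standard betting strategies go bankrupt under the null, and asked whether all good strategies do. We determine which strategies are good.

1. In compact dominated models, with composite hypotheses and arbitrary dependence, every e-process is matched to within one nat by a Bayes factor, uniformly over time and over alternatives. The priors can be chosen so that the Bayes factor test is also valid under optional stopping for every null distribution.
2. For an arbitrary null and an arbitrary simple alternative, a single e-process is log-optimal at all stopping times, up to a correction determined by a sharp integral test.
3. For i.i.d. data and a simple null, the asymptotically admissible test martingales are exactly the mixtures over the alternative. We compute the exact margin by which any other test martingale can be beaten.

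We use the third result and a counterexample to settle the bankruptcy question. The first result also solves an open problem of Ryabko on Bayesian prediction.

## 1. Introduction

Wang, Agrawal and Ramdas [1] study bets on the mean of bounded data. They prove that the usual strategies lose all their wealth under every non-degenerate null. They also show that a strategy whose wealth is *predictably* above $\rho$ can be improved by the factor $1/(1-\rho)$, on the paths where this holds. They leave open whether every good strategy goes bankrupt.

Among mixtures in the sense of Robbins [2], they show that the answer is yes. The underlying question is therefore whether anything can do better than a mixture.

### Best previous results

**Complete classes.** Under pointwise domination every test martingale is admissible [3], including the one that never bets. This order cannot single out good strategies.

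**Optimality of mixtures.** It is classical that no predictor beats a Bayes mixture by more than a bounded amount, for almost every parameter under its prior [4, 5]. For *every* law in an arbitrary class on a finite alphabet, Ryabko [6] showed that any predictor is matched by a mixture up to $8\log n+O(\log\log n)$. His lower bound diverges arbitrarily slowly, and he asked whether the $\log n$ is necessary. For bounded means, suitable mixtures have first-order optimal expected rejection times [7].

**Optional stopping.** With a composite null, Bayes factor tests control the type I error on average over the null prior. Control at every null parameter can fail, and was known under special structure such as group invariance [8, 9]. The reverse information projection supplies a valid null prior for a *fixed* sampling plan [10, 11].

**Log-optimality.** At each fixed stopping time there is a log-optimal e-variable, the numeraire, with no assumptions [12]. These numeraires need not form an e-process. For i.i.d. problems, Ram and Ramdas [13] found the optimal first-order growth rate. The loss against the numeraires at deterministic times $t\le T$ is studied in [14], which records the general bound $\log(T+1)$ and obtains iterated-logarithm rates.

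### What is new

- **Theorem A** turns both prior-average guarantees of a Bayes factor, validity and optimality, into guarantees at every parameter, with the same constants. One consequence replaces Ryabko's $8\log n$ by any divergent sequence, which matches his lower bound.
- **Theorem B** extends the numeraire theorem to all stopping times at once, with no assumptions and no horizon. Its integral condition is necessary.
- **Theorem C** is an exact complete class theorem, with proper priors and no closure operation.
- **Section 6** answers the question of [1]. For binary data, every admissible strategy goes bankrupt. For data in $[0,1]$, the same holds if admissibility is required in each least favourable one-dimensional submodel. It fails if admissibility is only required against the alternative as a whole.

## 2. Preliminaries

Time is $n=1,2,\dots$, with filtration $(\mathcal F_n)$. Logarithms are natural, and $0\cdot\infty=0$.

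An *e-process* for a family $\mathcal P$ is an adapted $[0,\infty]$-valued process $E$ with $\mathbb E_PE_\tau\le1$ for all $P\in\mathcal P$ and all bounded stopping times $\tau$. By monotone convergence, $\mathbb E_P[E_\tau;\tau<\infty]\le1$ for every stopping time. A *test martingale* is a nonnegative martingale with $W_0=1$. A *level-$\alpha$ test* is a stopping time $\sigma$ with $P(\sigma<\infty)\le\alpha$ for all $P\in\mathcal P$.

A *gauge* is a nondecreasing, left-continuous function $\varphi:[0,\infty]\to[0,\infty]$ with
$$I(\varphi):=\int_1^\infty\varphi(t)\,t^{-2}\,dt<\infty .$$
Ville's inequality [15], $P(\sup_nE_n>t)\le1/t$, gives
$$\mathbb E_P\,\varphi\big(\sup_nE_n\big)\le I(\varphi).\tag{1}$$
Note that $I(\log^+)=1$, and that $I(\mathbf 1_{(1/\alpha,\infty]})=\alpha$ for $\alpha\in(0,1]$.

Write $\mathcal M(K)$ for the probability measures on $K$, with the weak topology. The next lemma uses Nash's fixed-point map [16]. The idea of passing from an average guarantee to a uniform one in this way also underlies Levin's neutral measure [17].

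**Lemma 1.** Let $K_1,\dots,K_d$ be compact metric spaces, let $c_1,\dots,c_d\in[0,\infty)$, and put $\mathcal X=\prod_i\mathcal M(K_i)$. For $k\in K_i$, let $F_{i,k}:\mathcal X\to[0,\infty]$ be lower semicontinuous. Suppose that
$$\sum_k x_i(\{k\})\,F_{i,k}(x)\le c_i\qquad(i=1,\dots,d)$$
whenever all the $x_i$ have finite support. Then some $x\in\mathcal X$ satisfies $F_{i,k}(x)\le c_i$ for all $i$ and all $k\in K_i$.

*Proof.* Each $F_{i,k}$ is the supremum of the real continuous functions $f$ with $0\le f\le F_{i,k}$. Since $\mathcal X$ is compact, it suffices to satisfy any finite number of the closed conditions $f(x)\le c_i$. By taking maxima, we may assume that there is one function $f_{i,k}$ for each $k$ in a finite nonempty set $K_i'\subset K_i$.

On $\prod_i\mathcal M(K_i')$, put $g_{i,k}=(f_{i,k}-c_i)^+$ and $s_i=\sum_kg_{i,k}$. By Brouwer's theorem, the map
$$x_{i,k}\longmapsto\frac{x_{i,k}+g_{i,k}(x)}{1+s_i(x)}$$
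has a fixed point. There $g_{i,k}=s_ix_{i,k}$. If $s_i>0$, then $f_{i,k}(x)>c_i$ whenever $x_{i,k}>0$, contrary to the hypothesis. Hence every $g_{i,k}$ vanishes. ∎

## 3. Every e-process is matched by a valid Bayes factor

A *compact model* is a family of laws indexed by a compact metric space, whose restrictions to each $\mathcal F_n$ have densities that are continuous in the parameter at every sample point. No independence is assumed, and the parameter may be infinite-dimensional.

Let the null $\{P_\eta:\eta\in H\}$ and the alternative $\{Q_\theta:\theta\in\Theta\}$ be compact models. Let their densities be $p_{\eta,n}$ and $q_{\theta,n}$, with respect to a $\sigma$-finite measure $R_n$ on $\mathcal F_n$. For priors $\gamma$ on $H$ and $\pi$ on $\Theta$, denote the mixtures by $P_\gamma$ and $Q_\pi$. The Bayes factor is
$$B_n=\frac{q_{\pi,n}}{p_{\gamma,n}}=\frac{\int q_{\theta,n}\,\pi(d\theta)}{\int p_{\eta,n}\,\gamma(d\eta)}.$$
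To exclude $0/0$, assume that at least one of the two models has strictly positive densities. We read $E_n/B_n$ as $E_n\cdot(1/B_n)$.

**Theorem A.** For every e-process $E$ for the null and all gauges $\varphi,\psi$, there are priors $\gamma,\pi$ such that
$$\mathbb E_{P_\eta}\,\varphi\big(\sup_nB_n\big)\le I(\varphi)\quad\text{for every }\eta\in H,\tag{2}$$
$$\mathbb E_{Q_\theta}\,\psi\big(\sup_nE_n/B_n\big)\le I(\psi)\quad\text{for every }\theta\in\Theta.\tag{3}$$

*Proof.* Let $F_{1,\eta}(\gamma,\pi)$ and $F_{2,\theta}(\gamma,\pi)$ be the left sides of (2) and (3).

At each sample point, $B_n$ is a continuous $[0,\infty]$-valued function of $(\gamma,\pi)$. Thus $\sup_nB_n$ and $\sup_nE_n/B_n$ are lower semicontinuous in $(\gamma,\pi)$. This property is preserved by composition with a gauge and, by Fatou's lemma, by taking expectations.

Let $\gamma,\pi$ have finite support, and let $\tau$ be a bounded stopping time. Then
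$$\mathbb E_{P_\gamma}B_\tau=\sum_n\int_{\{\tau=n,\ p_{\gamma,n}>0\}}q_{\pi,n}\,dR_n\le1,$$
$$\mathbb E_{Q_\pi}\frac{E_\tau}{B_\tau}=\sum_n\int_{\{\tau=n,\ q_{\pi,n}>0\}}E_n\,p_{\gamma,n}\,dR_n\le\mathbb E_{P_\gamma}E_\tau\le1 .$$
So $B$ is an e-process for $P_\gamma$, and $E/B$ is an e-process for $Q_\pi$. By (1),
$$\int F_{1,\eta}(\gamma,\pi)\,\gamma(d\eta)\le I(\varphi),\qquad\int F_{2,\theta}(\gamma,\pi)\,\pi(d\theta)\le I(\psi).$$
Apply Lemma 1. ∎

If both models have zeros, run the same proof after mixing a fraction $\varepsilon$ of fixed full-support priors into $\gamma$ and $\pi$. Then $0/0$ occurs only where all densities vanish, and both bounds are multiplied by $1/(1-\varepsilon)$.

**Corollary 2.** In the setting of Theorem A, let $\alpha\in(0,1)$.

(a) *Optional stopping.* For any prescribed prior $\pi$ on the alternative, there is a prior $\gamma$ on the null such that
$$P_\eta\big(\exists n:\ B_n>1/\alpha\big)\le\alpha\quad\text{for every }\eta.\tag{4}$$

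(b) *One nat.* For every e-process $E$, there is a Bayes factor satisfying both (4) and
$$\sup_\theta\ \mathbb E_{Q_\theta}\Big[\sup_n\log^+\frac{E_n}{B_n}\Big]\le1.\tag{5}$$
In place of (4), one may require that $\varphi(\max_{k\le n}B_k)$ be an e-process, where $\varphi(t)=2t\,(2+\log t)^{-2}\mathbf 1\{t>1\}$.

(c) *Tests.* Let $\sigma$ be any level-$\alpha$ test, and let $\beta,\delta\in(0,1)$ satisfy $\beta\delta>\alpha$. There is a Bayes factor test $\tau=\inf\{n:B_n>1/\beta\}$ of level $\beta$ such that $Q_\theta(\tau\le\sigma)\ge1-\delta$ for every $\theta$.

*Proof.* For (a), use the one-point alternative $\{Q_\pi\}$ and $\varphi=\mathbf 1_{(1/\alpha,\infty]}$.

For (b), take $\psi=\log^+$. The second choice of $\varphi$ is a gauge with $I(\varphi)=1$, that is, an adjuster in the sense of [18].

For (c), take $E_n=\mathbf 1\{\sigma\le n\}/\alpha$, $\varphi=\mathbf 1_{(1/\beta,\infty]}$ and $\psi=\mathbf 1_{(1/\delta,\infty]}$. On $\{\sigma<\tau\}$ we have $E_\sigma/B_\sigma\ge\beta/\alpha>1/\delta$. ∎

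For a simple null, $B$ is a mixture martingale. So (5) says that the method of mixtures loses at most one nat to any e-process, even if the time of comparison is chosen in hindsight.

The constant 1 is sharp. Test i.i.d. $N(0,1)$ against $N(\varepsilon,1)$, with $E\equiv1$. Under the alternative, $\log(1/B_n)$ is a Brownian motion with drift $-1/2$, sampled at times $n\varepsilon^2$. The maximum of that Brownian motion is standard exponential, so the left side of (5) tends to 1 as $\varepsilon\to0$.

**Corollary 3 (Ryabko's problem).** Let $A$ be a finite alphabet, $\mathcal C$ any nonempty set of laws on $A^{\mathbb N}$, and $r$ any law on $A^{\mathbb N}$. Let $\varepsilon>0$ and $0\le g(n)\to\infty$. There is a countable mixture $\nu$ of members of $\mathcal C$ such that
$$\mathbb E_Q\sup_n\Big[\log\frac{r(X_1,\dots,X_n)}{\nu(X_1,\dots,X_n)}-g(n)\Big]\le1+\varepsilon\quad\text{for every }Q\in\mathcal C.$$

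In particular, the expected cumulative log loss of $\nu$ exceeds that of $r$ by at most $1+\varepsilon+g(n)$, for all $n$ and all $Q\in\mathcal C$. By the lower bound in [6], $g$ cannot in general be bounded.

*Proof.* The weak closure of $\mathcal C$ is a compact model. Apply (5) with this alternative, the uniform i.i.d. null, and $E_n=|A|^nr(X_1,\dots,X_n)$. We obtain $\nu^*$ in the closed convex hull of $\mathcal C$ with $\mathbb E_Q\sup_n\log^+(r/\nu^*)\le1$ for all $Q\in\mathcal C$.

Put $c=e^{-\varepsilon/2}$. There are finitely many words of length at most $N$, so some finite mixture $\nu_N$ of members of $\mathcal C$ satisfies $\nu_N\ge c\nu^*$ on all of them. Choose $N_1<N_2<\cdots$ with $e^{-g(n)}\le(1-c)2^{-k}$ for $n>N_k$, and set
$$\nu=c\,\nu_{N_1}+(1-c)\sum_{k\ge1}2^{-k}\nu_{N_{k+1}}.$$
Then $\nu\ge c^2e^{-g(n)}\nu^*$ on words of length $n$, for every $n$. ∎

## 4. An anytime numeraire without assumptions

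Now let $\mathcal P$ be any nonempty family of laws and $Q$ any law. For a fixed stopping time, the numeraire $E^*$ of [12] satisfies $\mathbb E_Q[E/E^*]\le1$ for every e-variable $E$. We determine what can replace the function $1/x$ when one process must serve at all stopping times.

**Theorem B.** Let $h:[0,\infty)\to[0,\infty)$ be continuous, convex and nonincreasing, and put $h(\infty)=\lim_{x\to\infty}h(x)$.

(a) If $\int_0^\infty h\le1$, then for every $\mathcal P$ and $Q$ there is a nondecreasing e-process $G$ for $\mathcal P$ such that
$$\mathbb E_Q\big[E_\tau\,h(G_\tau);\ \tau<\infty\big]\le1\tag{6}$$
for every e-process $E$ for $\mathcal P$ and every stopping time $\tau$.

(b) There is a pair $(\mathcal P,Q)$ with the following property. If $\int_0^\infty h=\infty$, then for every e-process $G$ the left side of (6) is unbounded over $E$ and deterministic $\tau$.

*Proof of (a).* Let $\mathcal G$ be the convex set of nondecreasing adapted $[0,\infty]$-valued processes $G$ with $\mathbb E_PG_n\le1$ for all $n$ and all $P\in\mathcal P$. Its members are e-processes. By monotone convergence, it suffices to obtain (6) for bounded $E$ and bounded $\tau$.

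*Finitely many constraints.* Consider such pairs $(E^i,\tau_i)$, $i=1,\dots,k$. For a probability vector $w$, put
$$G^w_n=\sum_iw_iE^i_{\tau_i}\mathbf 1\{\tau_i\le n\},\qquad G_0^w=0.$$
Then $G^w\in\mathcal G$. Since $h$ is nonincreasing, on every path
$$\sum_iw_iE^i_{\tau_i}h(G^w_{\tau_i})=\sum_n(G^w_n-G^w_{n-1})\,h(G^w_n)\le\int_0^\infty h\le1 .$$
The functions $F_i(w)=\mathbb E_Q[E^i_{\tau_i}h(G^w_{\tau_i})]$ are continuous, and we have shown that $\sum_iw_iF_i(w)\le1$. Lemma 1 gives a $w$ with $F_i(w)\le1$ for every $i$.

*All constraints.* Consider the Hilbert space of adapted processes with squared norm $\sum_n2^{-n}\mathbb E_QZ_n^2$. Let
$$\mathcal Z=\{Z:\ \text{for some }G\in\mathcal G,\ \ h(G_n)\le Z_n\le h(0)\ \ Q\text{-a.s. for all }n\}.$$
This set is bounded, and it is convex because $h$ is convex.

It is also closed. Suppose $Z^j\to Z$, with witnesses $G^j$, and pass to a subsequence converging $Q$-a.s. for each $n$. Define $G_n=\liminf_jG^j_n$ at every sample point. Fatou's lemma under each $P\in\mathcal P$ shows that $G\in\mathcal G$. Moreover, $h(G_n)=\limsup_jh(G^j_n)\le Z_n$ holds $Q$-a.s.

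Hence $\mathcal Z$ is weakly compact. Each constraint $\mathbb E_Q[E_\tau Z_\tau]\le1$ is weakly closed, and any finitely many of them are satisfied by some $Z=h(G^w)$. So one $Z\in\mathcal Z$ satisfies all of them. Its witness $G$ satisfies (6).

*Proof of (b).* The observations take values in $[0,1]\cup\{\dagger\}$. Under $Q$ they are i.i.d. uniform on $[0,1]$.

For $u\in[0,1]^{\mathbb N}$, define $P_u$ as follows. Draw $K\ge1$ with $\Pr(K=k)=2^{-k}$. Let $X_k$ be independent uniforms for $k<K$, let $X_K=u_K$, and let $X_k=\dagger$ for $k>K$. Put $\mathcal P=\{P_u\}$.

Let $G$ be any e-process and put $g_k=\mathbb E_QG_k$. Under $P_u$, the stopping time $\inf\{k:X_k=u_k\}$ equals $K$ a.s., so $\mathbb E_{P_u}G_K\le1$. Averaging over i.i.d. uniform $u_k$ gives
$$\sum_k2^{-k}g_k\le1.\tag{7}$$

For each $k$, the process $2^{k-1}\mathbf 1\{n\ge k,\ X_k\ne\dagger\}$ is an e-process, and it equals $2^{k-1}$ at time $k$ under $Q$. Suppose the left side of (6) is bounded by $C\in(0,\infty)$. Jensen's inequality then gives $h(g_k)\le C2^{1-k}$. Thus $g_k>x$ whenever $2^{1-k}<h(x)/C$, and
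$$1\ge\int_0^\infty\sum_k2^{-k}\mathbf 1\{g_k>x\}\,dx\ge\frac12\int_0^\infty\min\{1,h(x)/C\}\,dx .$$
Since $h$ is bounded, this forces $\int_0^\infty h<\infty$. ∎

For a $Q$-a.s. finite stopping time $\tau$, let $\Gamma(\tau)=\sup_E\mathbb E_Q\log E_\tau$. This is the optimal expected log-evidence when $\tau$ is known in advance.

**Corollary 4.** For every $\mathcal P$ and $Q$ there is a single e-process $E^*$ such that
$$\mathbb E_Q\log E^*_\tau\ \ge\ \Gamma(\tau)-2\log\big(2+\Gamma(\tau)\big)-2$$
for every such $\tau$. The right side is read as $\infty$ when $\Gamma(\tau)=\infty$. A loss of order $\log\Gamma(\tau)$ is unavoidable in general.

*Proof.* Take $h(x)=1/\big((e+x)\log^2(e+x)\big)$, which has integral 1, and set $E^*=(e+G)/(e+1)$. Put $L=\mathbb E_Q\log(e+G_\tau)$. Then
$$L\le\mathbb E_Q\log E^*_\tau+2\le\Gamma(\tau)+2.$$
If $L=\infty$ there is nothing to prove. Otherwise, (6) and two uses of Jensen's inequality give $\Gamma(\tau)\le L+2\log L$. The bound follows.

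In the example of Theorem B(b), $\Gamma(k)$ lies between $(k-1)\log2$ and $k\log2$. By (7), the losses $d_k=\Gamma(k)-\mathbb E_Q\log G_k$ of any e-process $G$ satisfy $\sum_ke^{-d_k}\le2$. Since $\sum_{k\ge2}1/\Gamma(k)=\infty$, we have $d_k>\log\Gamma(k)$ infinitely often. ∎

## 5. The exact complete class

Let the data be i.i.d. in a standard Borel space, with simple null $P$. We use the same symbol for a law and its infinite product.

Let $\Theta$ be a $\sigma$-compact metric space. The alternatives are $dQ_\theta=\ell_\theta\,dP$, where $\ell_\theta(x)$ is continuous in $\theta$. Assume that they are distinct from one another and from $P$. Write $\mathbb E_\theta$ for expectation under $Q_\theta$. A *mixture* is a process
$$W^\pi_n=\int_\Theta\prod_{i\le n}\ell_\theta(X_i)\,\pi(d\theta)$$
with $\pi$ a probability measure on $\Theta$. We use the same notation for finite measures $\pi$. Since $\Theta$ excludes the null, mixtures are "cash-free" in the language of [1].

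For test martingales $V$ and $W$, define the long-run advantage
$$\Delta_\theta(V,W)=\liminf_{n\to\infty}\mathbb E_\theta\log\frac{V_n}{W_n}.$$
Here $0/0=1$, and undefined expectations count as $-\infty$. There is no division by $n$, so constant factors matter.

Call $W$ *admissible* if $\Delta_\theta(V,W)\ge0$ for all $\theta$ implies $V=W$ a.s. Every e-process for a simple null is dominated by a test martingale [3], so nothing is lost by considering only test martingales.

### The efficiency of a test martingale

There is a measurable function $T$ of the infinite sequence, with values in $\Theta\cup\{\partial\}$, such that
$$Q_\theta(T=\theta)=1\ \text{ for all }\theta,\qquad P(T=\partial)=1.$$
To construct it, take a countable generating algebra $(A_i)$ of the sample space. By Scheffé's lemma, $\theta\mapsto(Q_\theta(A_i))_i$ is a continuous injection. By $\sigma$-compactness, its image and its inverse are Borel. Apply the inverse to the limiting frequencies of the $A_i$ where possible, and put $T=\partial$ otherwise.

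Given a test martingale $W$, let $\mu$ be the law with $d\mu=W_n\,dP$ on each $\mathcal F_n$. Put $\nu_0(D)=\mu(T\in D)$ for Borel $D\subset\Theta$. Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $Q_{\nu_0}=\int Q_\theta\,\nu_0(d\theta)$. For every $D$,
$$\int_D\mathbb E_\theta f\ \nu_0(d\theta)=\int_{\{T\in D\}}f\,dQ_{\nu_0}\le\nu_0(D).$$
Hence $\mathbb E_\theta f\le1$ for $\nu_0$-a.e. $\theta$. Define
$$a(\theta)=\exp(\mathbb E_\theta\log f)\in[0,1],\qquad\kappa(W)=\int_\Theta a\,d\nu_0 .$$

**Theorem C.** Let $W$ be a test martingale. Let $\rho=\mathbb E_PW_\infty$ be its expected limiting wealth under the null.

(a) We have $\kappa(W)\le1-\rho$. Moreover, $\kappa(W)=1$ if and only if $W$ is a mixture.

(b) With $V$ ranging over all test martingales and $\pi$ over all priors,
$$\sup_V\inf_\theta\Delta_\theta(V,W)=\sup_\pi\inf_\theta\Delta_\theta(W^\pi,W)=\log\frac1{\kappa(W)} .$$

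(c) $W$ is admissible if and only if it is a mixture. Every other test martingale is beaten by a mixture, by a fixed positive margin, at every alternative. Every admissible test martingale tends to $0$, $P$-a.s.

(d) For every $c<1/(1-\rho)$ there is a test martingale $W^\sharp$, tending to $0$ $P$-a.s., such that
$$\liminf_nW^\sharp_n/W_n\ge c\qquad Q_\theta\text{-a.s., for every }\theta.$$

Part (d) gives the cash-removal factor of [1, Theorem 4.1], up to an arbitrarily small loss, without any predictable lower bound on the wealth.

We need one standard fact.

**Lemma 5.** Let $Q_\Pi=\int Q_\theta\,\Pi(d\theta)$ be any mixture of laws. Let $R$ be a nonnegative $Q_\Pi$-supermartingale with $R_0=1$, and put $r(\theta)=\limsup_n\mathbb E_\theta\log R_n$. Then $\int r\,d\Pi\le0$. If $r\ge0$ $\Pi$-a.e., or if $\liminf_nR_n\ge1$ $Q_\Pi$-a.s., then $R\equiv1$ $Q_\Pi$-a.s.

*Proof.* The limit $R_\infty$ exists and has mean at most 1. By (1), $\sup_n\log^+R_n$ is $Q_\Pi$-integrable. The reverse Fatou lemma therefore gives $r(\theta)\le\mathbb E_\theta\log R_\infty$ for $\Pi$-a.e. $\theta$. Integrating and applying Jensen's inequality proves the first claim.

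Either extra hypothesis gives $\mathbb E_{Q_\Pi}\log R_\infty\ge0$, which forces $R_\infty=1$. Then $R_n\ge\mathbb E_{Q_\Pi}[R_\infty\mid\mathcal F_n]=1$, while $\mathbb E_{Q_\Pi}R_n\le1$. ∎

### Proof of Theorem C

Write $\kappa=\kappa(W)$. We repeatedly use the martingale form of the Lebesgue decomposition. For two finite measures, the ratio of their densities on $\mathcal F_n$ converges, almost everywhere under the second, to the density of the absolutely continuous part of the first.

**Step 1: part (a).** Since $d\mu\ge W_\infty\,dP$, we have $\mu(T=\partial)\ge\rho$. Therefore $\kappa\le\nu_0(\Theta)\le1-\rho$.

If $\kappa=1$, then $\nu_0$ is a probability measure, and $\mathbb E_\theta\log f=0$ and $\mathbb E_\theta f\le1$ for $\nu_0$-a.e. $\theta$. Hence $f=1$ a.s. under $Q_{\nu_0}$, so $\mu=Q_{\nu_0}$ and $W=W^{\nu_0}$. Conversely, if $W=W^\pi$, then $\nu_0=\pi$ and $f=1$.

**Step 2: the upper bound in (b).** We may assume $\kappa>0$. Define the prior $d\nu=(a/\kappa)\,d\nu_0$. Then $dQ_\nu=(a(T)/\kappa)\,dQ_{\nu_0}$, and $f>0$ holds $Q_\nu$-a.s. Thus $Q_\nu\ll\mu$, and
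$$\mathrm{KL}(Q_\nu\,\|\,\mu)=\int\mathbb E_\theta\log\frac{a(\theta)}{\kappa f}\ \nu(d\theta)=\log\frac1\kappa .$$

Put $d_n(\theta)=\mathbb E_\theta\log(W^\nu_n/W_n)$. By data processing, $\int d_n\,d\nu\le\log(1/\kappa)$. Also
$$d_n(\theta)\ge-\mathbb E_\theta\sup_k\log^+(W_k/W_k^\nu).$$
The right side is $\nu$-integrable by (1), because $W/W^\nu$ is a $Q_\nu$-supermartingale. Fatou's lemma gives $\int\liminf_nd_n\,d\nu\le\log(1/\kappa)$.

For any test martingale $V$, apply Lemma 5 to the $Q_\nu$-supermartingale $R=V/W^\nu$. For $\nu$-a.e. $\theta$,
$$\Delta_\theta(V,W)\le r(\theta)+\liminf_nd_n(\theta).$$
Integrating gives $\inf_\theta\Delta_\theta(V,W)\le\log(1/\kappa)$.

**Step 3: a mixture that covers all exceptional parameters.** Choose a Borel $\nu_0$-null set $N\subset\Theta$ such that, for $\theta\notin N$, we have $\mathbb E_\theta f\le1$ and, $Q_\theta$-a.s.,
$$\frac{W_n}{W_n^{\nu_0}}\to f,\qquad\text{and, if }\kappa>0,\qquad\frac{W^\nu_n}{W^{\nu_0}_n}\to\frac{a(\theta)}\kappa .\tag{8}$$
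If $\kappa=0$, include $\{a>0\}$ in $N$. If $\nu_0=0$, take $N=\Theta$.

Fix $[0,1]$-valued versions of $H_n=\mu(T\in\Theta\mid\mathcal F_n)$. By Lévy's zero–one law, the event
$$A=\{T\in N\}\cup\{T\in\Theta,\ H_n\not\to1\}$$
is $\mu$-null.

We now use Ville's covering argument [15]. For each $i\ge1$, cover $A$ by countably many sets from the algebra $\bigcup_n\mathcal F_n$, of total $\mu$-mass at most $2^{-i}$. List all these sets as $C_j\in\mathcal F_{n_j}$, with $n_j\ge j$, and put
$$J_n=\sum_{j:\,n_j\le n}\mathbf 1_{C_j}.$$
Then $J_n\to\infty$ everywhere on $A$. For bounded $\tau$, we have $\mathbb E_P[W_\tau J_\tau]=\mathbb E_\mu J_\tau\le1$. Therefore
$$U_n=\tfrac14\big(1+W_n+W_nJ_n+W_n^{\nu_0}\big)$$
is a positive e-process for $P$.

Write $\Theta$ as a union of compact sets $\Theta_j$, $j\ge1$. Apply (5) to $U$ on each $\Theta_j$ to obtain a prior $\pi_j$, and put $\bar\pi=\sum_j2^{-j}\pi_j$. Then
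$$S=\sup_n\log^+(U_n/W_n^{\bar\pi})$$
satisfies $\mathbb E_\theta S\le1+j\log2$ for $\theta\in\Theta_j$. So $S$ is integrable under **every** alternative. For any process $V\ge\varepsilon W^{\bar\pi}$ with $\varepsilon>0$,
$$\log\frac{V_n}{W_n}\ \ge\ \log\varepsilon-S+\log\frac{U_n}{W_n}\ \ge\ \log\frac\varepsilon4-S .\tag{9}$$

**Step 4: the lower bound in (b).** Let $\varepsilon\in(0,1)$. Take $\pi=(1-\varepsilon)\nu+\varepsilon\bar\pi$ if $\kappa>0$, and $\pi=\bar\pi$ otherwise. By (9) and Fatou's lemma,
$$\Delta_\theta(W^\pi,W)\ge\mathbb E_\theta\liminf_n\log(W^\pi_n/W_n).$$
There are three cases.

- If $\theta\in N$, then $Q_\theta(A)=1$, so $U_n/W_n\to\infty$ a.s. By (9), $\Delta_\theta=\infty$.
- If $\theta\notin N$ and $a(\theta)=0$, then (8) gives $\liminf_n\log(U_n/W_n)\ge-\log(4f)$, which has expectation $+\infty$. By (9), again $\Delta_\theta=\infty$.
- If $\theta\notin N$ and $a(\theta)>0$, then $\kappa>0$, and (8) gives
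$$\Delta_\theta\ge\log(1-\varepsilon)+\mathbb E_\theta\log\frac{a(\theta)}{\kappa f}=\log\frac{1-\varepsilon}\kappa .$$

Letting $\varepsilon\to0$ proves (b).

**Step 5: part (c).** By (a) and (b), a test martingale that is not a mixture is uniformly beaten by one.

Conversely, suppose $\Delta_\theta(V,W^\pi)\ge0$ for all $\theta$. Lemma 5 with $R=V/W^\pi$ gives $V_n=W_n^\pi$ $P$-a.s. on $\{W_n^\pi>0\}$. Both have $P$-mean 1, so they agree $P$-a.s. Finally, a mixture has $\kappa=1$, and hence $\rho=0$ by (a).

**Step 6: part (d).** If $\nu_0\ne0$, put
$$W^\sharp_n=(1-\varepsilon)\frac{W_nH_n}{\nu_0(\Theta)}+\varepsilon W^{\bar\pi}_n.$$
Otherwise put $W^\sharp=W^{\bar\pi}$. In both cases $W^\sharp$ is the density process of a probability measure carried by $\{T\in\Theta\}$. That measure is singular to $P$, so $W^\sharp_n\to0$ $P$-a.s.

Under any $Q_\theta$, almost every path either lies in $A$ or satisfies $H_n\to1$. On $A$, (9) gives $W^\sharp_n/W_n\to\infty$, and this covers the case $\nu_0=0$. Off $A$,
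$$\liminf_n\frac{W^\sharp_n}{W_n}\ge\frac{1-\varepsilon}{\nu_0(\Theta)}\ge\frac{1-\varepsilon}{1-\rho}.$$
Take $\varepsilon$ small. ∎

## 6. Do all good betting strategies go bankrupt?

We return to the game of [1]. The observations lie in $[0,1]$, and the null mean is $m\in(0,1)$. Put $Y_n=X_n-m$ and $\Lambda=[-\frac1{1-m},\frac1m]$. A *strategy* has wealth
$$W_n=\prod_{i\le n}(1+\lambda_iY_i),$$
with predictable bets $\lambda_i\in\Lambda$. Write $W^\lambda$ for the wealth of the constant bet $\lambda$. A *cash-free mixture* is $\int W^\lambda\,\pi(d\lambda)$ with $\pi(\{0\})=0$. It is itself a strategy.

Through each non-degenerate null $P$ passes a *line* of alternatives
$$dQ_\lambda=(1+\lambda Y)\,dP,\qquad\lambda\in\Lambda\setminus\{0\}.$$
The likelihood ratio of $Q_\lambda$ to $P$ is $W^\lambda$, which is valid for the whole null. So $P$ is the least favourable null for $Q_\lambda$. Theorem C applies to each line, and its mixtures are exactly the cash-free mixtures.

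**Corollary 6.** Let $W$ be a strategy.

(a) Suppose $\rho=\mathbb E_PW_\infty>0$ for a non-degenerate null $P$. For any $c<\log\frac1{1-\rho}$, some cash-free mixture has advantage at least $c$ over $W$ at every alternative on the line through $P$.

(b) $W$ is admissible on every line if and only if it is a cash-free mixture. In that case it goes bankrupt almost surely under every non-degenerate null.

*Proof.* Everything follows from Theorem C, except that in (b) we must find a prior that does not depend on $P$.

Suppose $W$ is admissible on every line, so that $W=W^{\pi_P}$ $P$-a.s. for each non-degenerate null $P$. If $P$ has an atom at 1, the values of $W$ on the sequences $(1,\dots,1)$ are the moments of $1+\lambda(1-m)$ under $\pi_P$. These moments determine $\pi_P$, so all such nulls share one prior $\pi$. Every finite sequence has positive probability under one of these nulls. Hence $W=W^\pi$ identically. ∎

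For binary data there is one null, its line is the whole alternative, and every test martingale is a strategy. There the answer to the question of [1] is yes, both in expected log-wealth and, by Theorem C(d), in the almost-sure sense.

For data in $[0,1]$, the improvement in Corollary 6 cannot always be made on all lines at once.

**Proposition 7.** There is a strategy $W$ with the following properties.

(i) Let $V$ be a strategy. Suppose that $\liminf_n\mathbb E_Q\log(V_n/W_n)\ge0$ for all alternatives $Q$, or that $\liminf_nV_n/W_n\ge1$ $Q$-a.s. for all alternatives $Q$. Then $V=W$ identically.

(ii) Under every i.i.d. law, almost surely, $\log W_n\ge\max_\lambda\log W_n^\lambda-2\log n-O(1)$.

(iii) Under every null with no atom at $m$, almost surely, $W_\infty>0$.

*Proof.* Let $\Pi$ be the equal mixture of two laws for $(s,\lambda)$. The first is uniform on $(0,1)\times\Lambda$. The second is the law of $(1-u,u)$ with $u$ uniform on $(0,1)$. Put
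$$k_n=\#\{i\le n:X_i\ne m\},\qquad L_n=s^{k_n}(1-s)^{n-k_n}W_n^\lambda,$$
and define
$$s_n=\frac{\int sL_{n-1}\,d\Pi}{\int L_{n-1}\,d\Pi},\qquad\lambda_n=\frac{\int s\lambda L_{n-1}\,d\Pi}{\int sL_{n-1}\,d\Pi}.$$
Let $W$ use the bets $\lambda_n$. They lie in the interior of $\Lambda$, so $W_n>0$.

(i) Fix a null $P$ with $P(\{m\})=0$, and let
$$Q_{s,\lambda}=(1-s)\delta_m+s(1+\lambda Y)P.$$
For $\Pi$-a.e. $(s,\lambda)$ this is an alternative, and its likelihood with respect to $\delta_m+P$ is $L_n$. Under the mixture $Q_\Pi$, the conditional law of $X_n$ given the past is therefore $Q_{s_n,\lambda_n}$. For any bet $\lambda'$,
$$\mathbb E_{Q_{s_n,\lambda_n}}\frac{1+\lambda'Y}{1+\lambda_nY}=1-s_n+s_n\,\mathbb E_P(1+\lambda'Y)=1 .$$
So $V/W$ is a $Q_\Pi$-martingale, and Lemma 5 gives $V=W$ $Q_\Pi$-a.s. Every finite sequence has positive $Q_\Pi$-probability for a suitable choice of $P$. Hence $V=W$ identically.

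(ii) By induction, $\int L_n\,d\Pi=W_n\Psi_n$, where
$$\Psi_n=\prod_{i\le n}s_i^{\mathbf 1\{X_i\ne m\}}(1-s_i)^{\mathbf 1\{X_i=m\}}.$$
The average over an interval of a product of $n$ nonnegative affine functions is at least $1/(n+1)$ times its maximum [19]. Applying this in $s$ and in $\lambda$ to the uniform half of $\Pi$ gives
$$W_n\Psi_n\ge\frac{\max_s s^{k_n}(1-s)^{n-k_n}\cdot\max_\lambda W^\lambda_n}{2(n+1)^2}.$$
Under an i.i.d. law with $\Pr(X\ne m)=s_*$, the ratio $\Psi_n/\big(s_*^{k_n}(1-s_*)^{n-k_n}\big)$ is a nonnegative supermartingale. It is therefore a.s. bounded, which proves (ii).

(iii) Under such a null, $k_n=n$ a.s. and $\operatorname{Var}X>0$. Hence
$$|\lambda_n|\le\frac{\dfrac1{(n+1)|\Lambda|}\displaystyle\int_\Lambda|\lambda|\,W^\lambda_{n-1}\,d\lambda+\int_0^1u(1-u)^nW^u_{n-1}\,du}{\displaystyle\int_0^1(1-u)^nW^u_{n-1}\,du}.$$
Since $1+uY\ge1-u$, the denominator is at least $1/(2n)$.

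Put $D_n=\sum_{i<n}Y_i$. Almost surely $D_n\le n/2$ eventually. The second term of the numerator is then at most $\int_0^\infty ue^{-un/2}\,du=4/n^2$.

For the first term, note that $\log(1+x)\le x-cx^2$ on the bounded range of $\lambda Y$, for some $c>0$. By the strong law and the law of the iterated logarithm, there are constants $b,C>0$ such that, almost surely, for all large $n$ and all $\lambda\in\Lambda$,
$$W^\lambda_{n-1}\le e^{\lambda D_n-2bn\lambda^2}\le e^{D_n^2/(4bn)}\,e^{-bn\lambda^2}\le(\log n)^Ce^{-bn\lambda^2}.$$
So the first term is $O((\log n)^C/n^2)$.

It follows that $\lambda_n=O((\log n)^C/n)$, and so $\sum_n\lambda_n^2<\infty$ a.s. By [1, Theorem 2.1], under a non-degenerate null, $W_\infty>0$ a.s. on the event that $\sum_n\lambda_n^2<\infty$ and no factor $1+\lambda_nY_n$ vanishes. This proves (iii). ∎

## 7. Scope

Theorems A and B are existence results and give no efficient algorithm. The priors in Theorem A depend on the gauges and on the e-process to be matched. With a composite null, (4) controls the raw Bayes factor at one prescribed level, and validity at all levels uses the adjuster in Corollary 2(b). Ryabko's lower bound shows that compactness cannot simply be dropped from (5). Theorem B is sharp over all testing problems, but particular models can have a smaller price of anytime validity.
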